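\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ques}[theorem]{Question}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }
{\hfill\rule{0.5em}{0.5em}\medskip}
\newcommand{\LL}{\mathbb L}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathcal F}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}

\begin{document}

\title{Foliations on non-metrisable manifolds:\\ black holes in every dimension and codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baillif, Gabard and Gauld described the dimension-one foliations of $M\times\LL_+$, where $\LL_+$ is the long ray and $M$ is squat and separable. We treat $C^0$-foliations of any dimension, with no hypothesis on the manifold $M$. Over the metrisable open parts of $M$, such a foliation is either ultimately vertical or horizontal on a closed unbounded set of levels. The alternative holds over all of $M$ at once if $M$ is metrisable, and also if $M$ is separable and the leaves have dimension one. For each larger leaf dimension it fails over some separable $M$. As consequences we confirm the speculation of these authors that the $n$-dimensional long glass has no non-trivial foliation, and we answer their question on $\mathbb S^2\times\LL_+$: every codimension-one foliation of it has a spherical leaf.
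\end{abstract}

\section{Introduction}\label{intro}

Manifolds are connected and Hausdorff, and have no boundary unless one is mentioned. They need not be metrisable. The closed long ray $\LL_{\ge0}$ is $\omega_1\times[0,1)$ with the lexicographic order topology, and $\LL_+$ is its interior. We regard $\omega_1$ as a subset of $\LL_{\ge 0}$ and call a closed unbounded subset of $\omega_1$ a \emph{club}. In $M\times\LL_+$ the second coordinate is the \emph{height}, and the sets $M\times\{t\}$ are the \emph{levels}.

A \emph{foliation} of dimension $p$ and codimension $q$ is a maximal atlas with values in $\RR^p\times\RR^q$ whose coordinate changes are locally of the form $(x,y)\mapsto(g(x,y),h(y))$. No smoothness is required, and we always assume $p,q\ge1$. The open subsets of the plaques generate the \emph{leaf topology}, whose components are the \emph{leaves}. A set is \emph{saturated} if it is a union of leaves. A \emph{leaf path} is a map from an interval which is continuous for the leaf topology.

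\begin{defn}\label{def}
Let $\FF$ be a foliation on $M\times\LL_+$ and let $U\subset M$ be open.
\begin{itemize}
\item $\FF$ is \emph{vertical over $U$ above $\alpha$} if $t\mapsto(x,t)$, $t>\alpha$, is a leaf path for each $x\in U$. If this holds for $U=M$ and some $\alpha$, then $\FF$ is \emph{ultimately vertical}.
\item $\FF$ is \emph{horizontal over $U$ at $\alpha$} if $U\times\{\alpha\}$ is open in the leaf topology, or equivalently is saturated for the restriction of $\FF$ to $U\times\LL_+$. The leaf topology of $U\times\{\alpha\}$, carried to $U$ by the projection, is then the \emph{trace} of $\FF$ on $U$ at $\alpha$.
\end{itemize}
\end{defn}

Our starting point is the work of Baillif, Gabard and Gauld \cite{BGG}, which we quote with the numbering of the arXiv version. They call $M$ \emph{squat} if all continuous maps $\LL_+\to M$ are eventually constant. Their Theorem 5.2 says that if $M$ is squat and separable, then a dimension-one foliation of $M\times\LL_+$ with a non-metrisable leaf is ultimately vertical. Their Proposition 5.3 provides a club of saturated levels when all leaves are metrisable. This is their `black hole' alternative, stated for $M=\mathbb S^1$ as their Theorem 1.3. They suggest that a similar rigidity governs leaves of higher dimension, but leave this open even for $M=\mathbb S^2$. The sequel \cite{BGG2} is devoted to dimension one, and we know of no later treatment of the general case.

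Our main result removes both the restriction on the dimension and the hypotheses on $M$. It is proved in Section \ref{holes}.

\begin{theorem}\label{main}
Let $M$ be any manifold and let $\FF$ be a foliation of any dimension on $M\times\LL_+$. Exactly one of the following holds.
\begin{itemize}
\item[{\rm(H)}] For each Lindel\"of open set $U\subset M$ there is a club $C$ such that $\FF$ is horizontal over $U$ at every $\alpha\in C$, with a trace independent of $\alpha\in C$.
\item[{\rm(V)}] For each separable open set $U\subset M$ there is $\alpha\in\omega_1$ such that $\FF$ is vertical over $U$ above $\alpha$.
\end{itemize}
\end{theorem}

The argument of \cite{BGG} follows a single long leaf, and relies on the classification of $1$-manifolds. We use instead the pressing-down lemma, a standard tool in this subject \cite{Nyikos}, to show that a whole tail of the tube over a small ball is foliated by the fibres of one map to a Hausdorff manifold. The alternative is then read off from that map.

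It is natural to ask when one may take $U=M$. The next theorem gives the answer for metrisable and for separable bases.

\begin{theorem}\label{global}
Say that a foliation of $M\times\LL_+$ obeys the \emph{global alternative} if either it is ultimately vertical or it has a club of saturated levels.
\begin{itemize}
\item[{\rm(a)}] If $M$ is metrisable, every foliation obeys the global alternative. In the second case the levels in some club are all foliated in the same way.
\item[{\rm(b)}] If $M$ is separable, every dimension-one foliation obeys the global alternative. It is ultimately vertical if and only if some leaf has unbounded height.
\item[{\rm(c)}] For all $p\ge2$ and $q\ge1$ there are a separable squat manifold $M$ and a foliation of $M\times\LL_+$, of dimension $p$ and codimension $q$, which is not ultimately vertical and has no saturated level. For $q=1$ it can be chosen to have a single leaf.
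\end{itemize}
\end{theorem}

Part (b) contains Theorem 5.2 of \cite{BGG}, since over a squat base a non-metrisable leaf has unbounded height. Part (c), proved in Section \ref{example}, shows that the hypotheses of that theorem are not sufficient in any higher dimension. Without separability the global alternative can fail already in dimension one (Remark \ref{broken}).

We turn to the consequences, which are derived in Section \ref{consequences}. For a compact $n$-manifold $W$ with non-empty boundary, $n\ge2$, put
\[ \Lambda(W)=W\cup_\partial(\partial W\times\LL_{\ge0}). \]
The \emph{long glass} is $\Lambda(\mathbb B^n)$. The Speculation in the introduction of \cite{BGG} asserts that it has no non-trivial $C^0$-foliation, and their Corollary 6.5 verifies this for dimension-one foliations.

\begin{theorem}\label{glass}
For every $n\ge2$ the long glass has no foliation of any dimension $0<p<n$. The same holds for $\Lambda(W)$ whenever $W$ is acyclic over $\ZZ/2$.
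\end{theorem}

\begin{theorem}\label{sphere}
Let $M$ be a closed manifold with $\chi(M)\ne0$. Every codimension-one foliation of $M\times\LL_+$ has $M\times\{\alpha\}$ as a leaf for all $\alpha$ in a club. Moreover $\mathbb S^{2m}\times\LL_+$ has foliations only of dimensions $1$ and $2m$.
\end{theorem}

For $M=\mathbb S^2$ this answers Question 6.8 of \cite{BGG}. Their Proposition 6.9, which was conditional on that answer, now shows that no foliation of $\mathbb S^2\times\LL_+$ has a compact leaf of genus at least $2$. Finally, their determination of the foliable surfaces with black holes \cite[Corollary 1.5]{BGG} extends as follows.

\begin{cor}\label{list}
{\rm(a)} Let $W$ be smooth, and either even-dimensional or simply connected. Then $\Lambda(W)$ has a dimension-one foliation if and only if $\chi(W)=\chi(\partial_+)$ for some, possibly empty, union $\partial_+$ of boundary components. In even dimensions this means $\chi(W)=0$.

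{\rm(b)} Let $W$ be $\mathbb S^n$ with $k\ge1$ disjoint round open balls removed. Then $\Lambda(W)$ has a foliation of some dimension if and only if $k=2$, or $n$ is odd and $k$ is even.
\end{cor}

These consequences need an Euler class obstruction valid for $C^0$-foliations of manifolds with boundary. We prove it in Section \ref{appendix}.

\section{Basic results}\label{basic}

A \emph{box} is the domain $U$ of a foliated chart whose image is a product of open balls in $\RR^p\times\RR^q$. The second component $f:U\to\RR^q$ of the chart is its \emph{projection}. This is an open map, and its fibres are the plaques. Passing to smaller balls gives a \emph{sub-box}. The plaques of a box are path connected, and a path in $U$ is a leaf path exactly when $f$ is constant along it.

\begin{lemma}\label{sat}
The closure and the interior of a saturated set are saturated. The saturation of an open set is open.
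\end{lemma}

\begin{proof}
A set is saturated exactly when it meets each box in a set $f^{-1}(A)$. As $f$ is continuous and open, this form is preserved by closure and interior. If $\Omega$ is the saturation of an open set $O$, the interior of $\Omega$ is a saturated set containing $O$, so it equals $\Omega$.
\end{proof}

We use the following classical facts freely; see \cite{Kunen,Nyikos}. The space $\LL_{\ge0}$ is sequentially compact, its Lindel\"of subsets are bounded, and its bounded open intervals are homeomorphic to $\RR$. A countable intersection of closed unbounded sets is closed and unbounded. Continuous maps from $\LL_{\ge0}$ to $\RR^q$ are eventually constant. For any $g:\omega_1\to\omega_1$, the limit ordinals $\alpha$ with $g(\tau)<\alpha$ for all $\tau<\alpha$ form a club. Lastly, by the \emph{pressing-down lemma}, a function assigning to each non-zero countable limit ordinal a smaller ordinal is constant on an uncountable set.

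The next lemma is a variant of the Sublemma in \cite[Section 4]{BGG}.

\begin{lemma}\label{slices}
Let $Z$ be second countable and let $A\subset Z\times[\beta,\omega_1)$ be closed. Put $A_t=\{z:(z,t)\in A\}$.
\begin{itemize}
\item[{\rm(a)}] If $A$ misses $\{z\}\times[\gamma,\omega_1)$, it misses $O\times[\gamma,\omega_1)$ for some neighbourhood $O$ of $z$.
\item[{\rm(b)}] The set $A_\alpha$ is the same for all $\alpha$ in some club.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Otherwise there are $(z_k,t_k)\in A$ with $z_k\to z$ and $t_k\ge\gamma$. A subsequence converges to a point of $A$ in $\{z\}\times[\gamma,\omega_1)$.

(b) Let $A_\infty$ be the set of $z$ lying in $A_t$ for an unbounded set of $t$. By (a), each $z\notin A_\infty$ has a neighbourhood which misses $A_t$ for all large $t$. Countably many of these cover $Z-A_\infty$, so $A_t\subset A_\infty$ for all large $t$. Let $D$ be a countable dense subset of $A_\infty$. For $z\in D$ the set $\{t:z\in A_t\}$ is closed and unbounded. Hence $D\subset A_\alpha$ for all $\alpha$ in a club, and then $A_\infty\subset A_\alpha$ because $A_\alpha$ is closed.
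\end{proof}

\begin{lemma}\label{chain}
An increasing family of closed subsets of a second countable space, indexed by an uncountable subset of $\omega_1$, is eventually constant.
\end{lemma}

\begin{proof}
Fix a countable base. For each basic set that meets a member of the family, record the index of one such member. Beyond these countably many indices all members meet the same basic sets. Being closed, they coincide.
\end{proof}

\section{Black holes}\label{holes}

In this section $\FF$ is a foliation of codimension $q$ on $M\times\LL_+$. We first show that over a small ball, and high enough, $\FF$ has a Hausdorff space of leaves in the following sense.

\begin{prop}\label{quotient}
For each $x\in M$ there are a Euclidean open neighbourhood $V$ of $x$, an ordinal $\beta\in\omega_1$, a Hausdorff space $Q$ and a continuous open surjection
\[ \pi:Y=V\times(\beta,\omega_1)\longrightarrow Q \]
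with the following property. For each countable $\gamma>\beta$, the set $Y_\gamma=V\times(\beta,\gamma)$ lies in a box whose projection has the same fibres on $Y_\gamma$ as $\pi$. In particular $Q_\gamma=\pi(Y_\gamma)$ is homeomorphic to an open subset of $\RR^q$.
\end{prop}

\begin{proof}
Fix a base $(V_k)_{k\in\mathbb N}$ of Euclidean open neighbourhoods of $x$.

\step{1 (Pressing down)} For each non-zero limit ordinal $\delta<\omega_1$ choose a box $U_\delta$ around $(x,\delta)$, with projection $f_\delta$. Then choose in turn an index $l$ and an ordinal $\beta_0<\delta$, a sub-box $U'_\delta$ of $U_\delta$ around $(x,\delta)$, and an index $k$ and an ordinal $\beta<\delta$, so that
\[ V_l\times(\beta_0,\delta]\subset U_\delta,\qquad
U'_\delta\subset V_l\times(\beta_0,\delta+1),\qquad
V_k\times(\beta,\delta]\subset U'_\delta. \]
Apply the pressing-down lemma to $\max(\beta_0,\beta)$. Only countably many quadruples $(l,\beta_0,k,\beta)$ share a given value of this maximum. So the quadruple is constant on an uncountable set $S$ of limit ordinals. Put $V=V_k$.

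\step{2 (The plaque relations stabilise)} Let $\delta<\delta'$ belong to $S$. As $\delta+1<\delta'$, we have $U'_\delta\subset U_{\delta'}$. Suppose that $a,b\in V\times(\beta,\delta]$ satisfy $f_\delta(a)=f_\delta(b)$. Then $a$ and $b$ lie on one plaque of $U'_\delta$, so they are joined by a leaf path in $U'_\delta$. This path lies in $U_{\delta'}$, whence $f_{\delta'}(a)=f_{\delta'}(b)$.

Thus for each $\gamma$ the closed sets
\[ \{(a,b)\in Y_\gamma\times Y_\gamma: f_\delta(a)=f_\delta(b)\},\qquad \delta\in S,\ \delta\ge\gamma, \]
increase with $\delta$. By Lemma \ref{chain} they are eventually constant. For $a,b\in Y$ write $a\sim b$ if $f_\delta(a)=f_\delta(b)$ for all large $\delta\in S$. This is an equivalence relation, and on each $Y_\gamma$ its classes are the fibres of a single $f_\delta$.

\step{3 (The quotient)} Let $\pi:Y\to Q$ be the quotient map of $\sim$. Let $O\subset Y$ be open and let $b\sim a\in O$. Choose $\gamma$ with $a,b\in Y_\gamma$, and let $f$ be a projection defining $\sim$ on $Y_\gamma$. Then $Y_\gamma\cap f^{-1}(f(O\cap Y_\gamma))$ is an open neighbourhood of $b$ inside $\pi^{-1}(\pi(O))$. Hence $\pi$ is open.

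On $Y_\gamma$ the maps $\pi$ and $f$ are continuous, open and have the same fibres, so $Q_\gamma$ is homeomorphic to $f(Y_\gamma)$. Any two points of $Q$ lie in one of the open sets $Q_\gamma$. Therefore $Q$ is Hausdorff.
\end{proof}

It follows that the leaf topology of $Y$ has as a base the intersections of open sets with fibres of $\pi$. In particular $\pi$ is constant on the leaves of $\FF|Y$, and a path in $Y$ along which $\pi$ is constant is a leaf path.

\begin{prop}\label{local}
Each $x\in M$ has an open neighbourhood $V'$ such that either $\FF$ is vertical over $V'$ above some height, or $\FF$ is horizontal over $V'$ at all heights in a club, always with the same trace.
\end{prop}

\begin{proof}
Take $V$, $\beta$ and $\pi$ from Proposition \ref{quotient}. All heights below are at least $\beta_1=\beta+1$.

\smallskip\noindent{\bf Case 1.} \emph{There is a compact $K\subset Q$ such that $\{t:\pi(x,t)\in K\}$ is unbounded.}

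Choose $\gamma$ with $K\subset Q_\gamma$. The closed set $\{t:\pi(x,t)\notin Q_\gamma\}$ misses the closed unbounded set $\{t:\pi(x,t)\in K\}$, so it is bounded. By Lemma \ref{slices}(a) there are an open neighbourhood $V'\subset V$ of $x$ and a height $\gamma'$ with $\pi(V'\times[\gamma',\omega_1))\subset Q_\gamma$. Since $Q_\gamma$ embeds in $\RR^q$, the map $\pi(v,\cdot)$ is eventually constant for each $v\in V'$. Choose $\alpha$ above which it is constant for all $v$ in a countable dense subset of $V'$. By continuity it is constant above $\alpha$ for all $v\in V'$. So $\FF$ is vertical over $V'$ above $\alpha$.

\smallskip\noindent{\bf Case 2.} \emph{For every compact $K\subset Q$ the set $\{t:\pi(x,t)\in K\}$ is bounded.}

Let $B\subset V$ be a compact neighbourhood of $x$, and put $K_\tau=\pi(B\times[\beta_1,\tau])$ for $\beta_1<\tau<\omega_1$. This set is compact, so $\pi^{-1}(K_\tau)$ is closed. By Lemma \ref{slices}(a), for each $\tau$ there are a basic neighbourhood $V_k\subset B$ and an ordinal $g(\tau)$ with
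\begin{equation}\label{escape}
\pi\bigl(V_k\times[g(\tau),\omega_1)\bigr)\cap K_\tau=\varnothing .
\end{equation}
One index $k$ occurs for uncountably many $\tau$. As the $K_\tau$ increase, after enlarging $g$ this $k$ serves for all $\tau$. Put $V'=V_k$.

Let $C$ be the club of limit ordinals $\alpha>\beta_1$ closed under $g$, and let $\alpha\in C$. By (\ref{escape}), the sets $V'\times(\beta_1,\alpha)$ and $V'\times[\alpha,\omega_1)$ have disjoint images under $\pi$. Hence $V'\times(\beta_1,\alpha)$ is saturated for the restriction of $\FF$ to $V'\times(\beta_1,\omega_1)$. By Lemma \ref{sat} so is its closure $V'\times(\beta_1,\alpha]$, and therefore so is $V'\times\{\alpha\}$. Thus $\FF$ is horizontal over $V'$ at $\alpha$.

The trace at $\alpha$ is generated by the open subsets of $V'$ and the fibres of $\pi(\cdot,\alpha)$. Apply Lemma \ref{slices}(b) to the closed set
\[ \{(v,w,t)\in V'\times V'\times[\beta_1,\omega_1):\pi(v,t)=\pi(w,t)\}. \]
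It shows that these fibres, and hence the trace, are independent of $\alpha$ in a smaller club.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Call $x\in M$ \emph{vertical} or \emph{horizontal} according as it has a neighbourhood of the first or the second kind in Proposition \ref{local}. No point is both. Indeed, if $t\mapsto(x,t)$ were a leaf path near a height $\alpha$ at which $\FF$ is horizontal over a neighbourhood of $x$, then $\{\alpha\}$ would be open in $\LL_+$. This also shows that (H) and (V) exclude each other. The vertical and the horizontal points form open sets which cover $M$. By connectedness all points are of one kind.

Suppose they are horizontal. Cover a Lindel\"of open set $U$ by countably many neighbourhoods $V'$, and intersect their clubs. Being horizontal is a local condition on $U$, and the trace is determined by its restrictions to an open cover. This gives (H).

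Suppose they are vertical, and let $U$ be open with a countable dense subset $D$. There is $\alpha$ such that $t\mapsto(d,t)$, $t>\alpha$, is a leaf path for every $d\in D$. Given $x\in U$ and $t>\alpha$, choose a neighbourhood $O\subset U$ of $x$ and an open interval $J\subset(\alpha,\omega_1)$ around $t$ such that $O\times J$ lies in a box, with projection $f$. Then $f(d,\cdot)$ is constant on $J$ for $d\in D\cap O$. By continuity so is $f(x,\cdot)$. This gives (V).
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}(a) and (b)]
A metrisable manifold is second countable, so (a) is Theorem \ref{main} with $U=M$.

For (b), in case (V) the foliation is ultimately vertical, and so has leaves of unbounded height. Assume (H). We shall find a club of $\alpha$ for which $M\times(0,\alpha)$ is saturated. Then all leaves have bounded height, and the levels $M\times\{\alpha\}$ are saturated by Lemma \ref{sat}. As $M$ is separable, there are countably many compact sets $B_i$, each inside a Euclidean open set $V_i$, whose interiors have dense union.

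\step{1} \emph{Each leaf meets each $B_i\times\LL_+$ in a set of bounded height.}

By the classification of $1$-manifolds, a leaf is the union of a Lindel\"of set and at most two copies of $\LL_{\ge0}$. Lindel\"of sets have bounded height. So if the claim fails, some leaf path $\ell:\LL_{\ge0}\to M\times\LL_+$ meets $B_i\times\LL_+$ at unbounded heights. The closed set $\ell^{-1}(B_i\times\LL_+)$ is then unbounded. Hence the closed set $\ell^{-1}((M-V_i)\times\LL_+)$, which is disjoint from it, is bounded. A tail of $\ell$ is thus a leaf path in $V_i\times\LL_+$ of unbounded height. It meets $V_i\times\{\alpha\}$ for some $\alpha$ at which $\FF$ is horizontal over $V_i$. It must then stay in that set, which is absurd.

\step{2} \emph{For each $\tau$, the saturation $\Omega$ of $M\times(0,\tau)$ has bounded height.}

Let $E$ be the union of the leaves through a countable dense subset of $M\times(0,\tau)$. By Lemma \ref{sat}, $\Omega$ is open and $E$ is dense in $\Omega$. By Step 1 there is an ordinal $g(\tau)$ bounding the heights of all the sets $E\cap(B_i\times\LL_+)$. If $\Omega$ met $M\times(g(\tau),\omega_1)$, it would meet some ${\rm int}\,B_i\times(g(\tau),\omega_1)$ in a non-empty open set. That set would meet $E$, contrary to the choice of $g(\tau)$.

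\smallskip
We conclude as in \cite[Proposition 5.3]{BGG}: if $\alpha$ is a limit ordinal closed under $g$, then $M\times(0,\alpha)$ is saturated.
\end{proof}

\begin{rem}\label{broken}
{\rm Some restriction on $U$ is needed in Theorem \ref{main}. On $\LL_+\times\LL_+$ consider the two broken foliations, as in \cite[Section 7]{BGG}, by the level sets of $\min(x,t)$ and of $\max(x,t)$. The first satisfies (V) and the second (H). Neither obeys the global alternative.}
\end{rem}

\begin{rem}
{\rm In case (V) the leaves of the restriction to $U\times(\alpha,\omega_1)$ have the form $L\times(\alpha,\omega_1)$. For $p=1$ the sets $L$ are points. If $\FF$ is $C^1$ for a product smooth structure, they are the leaves of a foliation of $U$. In general they need not be manifolds. Bing \cite{Bing} found a non-manifold $D$ with $D\times\RR\cong\RR^4$. Then $D\times\LL_+$ is a manifold, and the sets $D\times\{s\}\times\LL_+$ foliate $(D\times\RR)\times\LL_+\cong\RR^4\times\LL_+$. So Definition \ref{def} cannot be replaced by the requirement that $\FF$ be the product of a foliation of $U$ with a long ray. The same phenomenon for flows is discussed in \cite[Section 2]{GG}.}
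\end{rem}

\begin{ques}
Is there a non-separable manifold $M$ such that every dimension-one foliation of $M\times\LL_+$ obeys the global alternative?
\end{ques}

\section{A single leaf over a separable base}\label{example}

The density argument that extends verticality from a dense set has no counterpart for horizontality, since the graph of the Cantor function is horizontal over a dense open set and still climbs. We exploit this on a variant of the surface of Calabi and Rosenlicht \cite{CR}, in which a Cantor set takes the place of a point. The first foliation with a single leaf is due to Kneser; see \cite[Section 2]{BGG}.

\medskip
\begin{proof}[Proof of Theorem \ref{global}(c)]
Let $K\subset[0,1]$ be the Cantor set and put $d(u)={\rm dist}(u,K)$. Let $c:\RR\to[0,1]$ be the Cantor function. It is continuous, locally constant off $K$, and equal to $0$ for $u\le0$ and to $1$ for $u\ge1$.

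\step{1 (The surface)} For each $x\in\RR$ take a copy $P_x$ of $\RR^2$, with points $(u,v)_x$. Glue the copies by
\[ (u,v)_x=(u,v')_{x'}\quad\text{when}\quad u\notin K\ \text{ and }\ x+d(u)v=x'+d(u)v'. \]
The resulting space $P$ is connected and is covered by the open planes $P_x$. Any two of these meet in the same open set $\Omega=\{u\notin K\}$. As $\Omega$ is dense and second countable, $P$ is separable.

The map $(u,v)_x\mapsto(u,x+d(u)v)$ from $P$ to $\RR^2$ is continuous. Each of its fibres is a point or a line inside one $P_x$. Two points of $P$ are therefore separated either by this map or within one $P_x$, so $P$ is Hausdorff. A continuous map $\LL_+\to P$ eventually stays in one fibre, and so is eventually constant. Thus $P$ is a separable squat surface.

\step{2 (The foliation)} Since $\LL_+$ has the cardinality of $\RR$, there is a surjection $x\mapsto(\alpha_x,\beta_x)$ of $\RR$ onto $\LL_+\times\LL_+$. For each $x$ choose a compactly supported isotopy $(h^x_s)_{0\le s\le1}$ of $\LL_+$ with $h^x_0={\rm id}$ and $h^x_1(\alpha_x)=\beta_x$. Foliate $P_x\times\LL_+$ by the graphs
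\[ \bigl\{\bigl((u,v)_x,\,h^x_{c(u)}(t)\bigr):(u,v)\in\RR^2\bigr\},\qquad t\in\LL_+ . \]
This is the image of the foliation by levels under a homeomorphism. Since $c$ is locally constant off $K$, on $\Omega\times\LL_+$ it agrees with the foliation by levels. The foliations for the various $x$ therefore fit together to a codimension-one foliation $\FF$ of $P\times\LL_+$. Being horizontal over $\Omega$ at all heights, $\FF$ is not ultimately vertical.

\step{3 (The leaves)} The sets $\Omega_0=\{u<0\}$ and $\Omega_1=\{u>1\}$ are connected subsets of $\Omega$. So each $\Omega_i\times\{t\}$ lies in a leaf, and every leaf contains some $\Omega_0\times\{t\}$. The graph with parameter $\alpha_x$ in $P_x\times\LL_+$ joins $\Omega_0\times\{\alpha_x\}$ to $\Omega_1\times\{\beta_x\}$. All pairs of heights occur, so $\FF$ has just one leaf. In particular no level is saturated.

For general $p$ and $q$ take $M=P\times\RR^{p-2}\times\RR^{q-1}$. Use the product of $\FF$ with the one-leaf structure on $\RR^{p-2}$ and the partition of $\RR^{q-1}$ into points. Every leaf then meets every level.
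\end{proof}

\section{Black hole consequences}\label{consequences}

We combine Theorem \ref{main} with Proposition \ref{euler} below, whose terminology we use. Suppose that $\Lambda(W)$ carries a foliation. Apply Theorem \ref{main} to $N\times\LL_+$ for each component $N$ of $\partial W$. Finitely many clubs meet in a club. So there is $\alpha>0$ such that, for each $N$, either $N\times\{\alpha\}$ is saturated or the foliation is vertical over $N$ above some height smaller than $\alpha$. Hence
\[ W\cup(\partial W\times[0,\alpha]) \]
is an adapted submanifold of the metrisable manifold $W\cup(\partial W\times[0,\alpha+1))$, which deformation retracts onto it. By the collar theorem \cite{Brown} it is homeomorphic to $W$. We may therefore apply Proposition \ref{euler} to $W$ itself.

\medskip
\begin{proof}[Proof of Theorem \ref{glass}]
Use coefficients $\ZZ/2$. By Lefschetz duality $H_1(W,\partial W)\cong H^{n-1}(W)=0$, so $\partial W$ is connected. Hence one of $\partial_v$ and $\partial_h$ is empty. In Proposition \ref{euler}(a) we then have $a\in H^p(W)=0$ or $b\in H^q(W)=0$. This makes $\chi(W)$ even, whereas $\chi(W)=1$.
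\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}]
By Theorem \ref{global}(a), any foliation of $M\times\LL_+$ has an adapted submanifold $W=M\times[\alpha,\alpha']$ inside a slightly longer open cylinder. We have $\partial_h=\varnothing$ in case (V) and $\partial_v=\varnothing$ in case (H). Note that $\chi(W)=\chi(M)$.

Let $q=1$. In case (V), pass to a finite cover of the cylinder on which the foliation is oriented. Proposition \ref{euler}(b) shows that the lift of $W$ has Euler characteristic $\chi(\varnothing)=0$, a contradiction. So (H) holds. A saturated level is a union of leaves of its own dimension, and these are open in it by invariance of domain. Being connected, the level is a leaf.

Now let $M=\mathbb S^{2m}$ and $2\le p\le2m-1$, so that also $2\le q\le2m-1$. The cylinder is simply connected, so we may use coefficients $\ZZ$. As $H^p(W)=H^q(W)=0$, one of the classes $a,b$ vanishes. This contradicts $\chi(W)=2$. The dimensions $1$ and $2m$ are realised by the two product foliations.
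\end{proof}

\begin{proof}[Proof of Corollary \ref{list}]
(a) We prove necessity for both $p=1$ and $q=1$. If $W$ is simply connected, it is Proposition \ref{euler}(b). If $n$ is even, apply that statement to a finite orienting cover. Closed manifolds of odd dimension have $\chi=0$, so $\chi(W)=0$.

Conversely let $\chi(W)=\chi(\partial_+)$. Take a vector field with isolated zeros which, in a collar of $\partial W$, runs along the collar lines, inward at $\partial_+$ and outward elsewhere. By Morse's formula \cite{Morse} the sum of its indices is $\chi(W)-\chi(\partial_+)=0$. As $W$ is connected, Hopf's argument cancels the zeros without changing the field near the boundary. The orbits, prolonged by the rays $\{z\}\times\LL_{\ge0}$, foliate $\Lambda(W)$.

(b) Here $\chi(W)=2-k$ for even $n$ and $\chi(W)=k$ for odd $n$. Also $W$ is simply connected if $n\ge3$, and each boundary sphere has $\chi=2$ if $n$ is odd. So the condition in (a) says that $k=2$ when $n$ is even, and that $k$ is even when $n$ is odd. This proves sufficiency, and also necessity when $p=1$ or $q=1$.

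Let $2\le p\le n-2$. Then $H^{p-1}(\partial_v;\ZZ)=0$ and $H^p(W;\ZZ)=0$, so $H^p(W,\partial_v;\ZZ)=0$. Proposition \ref{euler}(a) gives $\chi(W)=0$, which forces $k=2$.
\end{proof}

\begin{rem}
{\rm The proof of Theorem \ref{glass} also shows that $\mathbb B^n$ has no $C^0$-foliation tangent or transverse to its boundary, in any codimension. Double the ball in the tangent case, and attach a collar with the product foliation in the transverse case. This settles the question in the note following \cite[Proposition 8.4]{BGG}.}
\end{rem}

\section{Appended technical result}\label{appendix}

For a smooth foliation the Euler class of the tangent bundle is the product of a tangential and a normal Euler class \cite{MS}. We adapt this classical argument to $C^0$-foliations with boundary conditions. As in Milnor's theory of microbundles \cite{Milnor}, a neighbourhood of the diagonal replaces the tangent bundle.

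Call a foliation \emph{oriented} if it is given an atlas of boxes whose coordinate changes preserve the orientations of both the plaques and the transversals. Every foliation can be oriented on a cover of degree at most $4$. In particular this is possible on any simply connected manifold.

Let $X$ be a foliated metrisable $n$-manifold. Let $W\subset X$ be a compact $n$-dimensional submanifold with a bicollar $\partial W\times(-1,1)\subset X$, which meets $W$ in $\partial W\times(-1,0]$. Call $W$ \emph{adapted} if the components of $\partial W$ can be divided into two families, with unions $\partial_h$ and $\partial_v$, such that $\partial_h$ is saturated and the collar lines through $\partial_v$ are leaf paths.

We need two standard facts; see \cite[Chapters VII and VIII]{Dold} and \cite[Chapter 7]{Vick}. The coefficients are $\ZZ/2$, or $\ZZ$ when orientations are given.
\begin{itemize}
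\item A closed locally flat submanifold $A$ of codimension $k$ in a metrisable manifold $B$ has a unique \emph{Thom class} in $H^k(B,B-A)$. In flattening charts this is the pull-back of the generator of $H^k(\RR^k,\RR^k-0)$ by the normal coordinates. Over $\ZZ$ these coordinates must be coherently oriented.
\item If $j:W\to X$ has no fixed point on $\partial W$, then up to sign its fixed point index is the value on $[W,\partial W]$ of the pull-back by $({\rm id},j)$ of the Thom class of the diagonal. The index is additive, and for a self-map of a compact manifold with boundary it equals the Lefschetz number.
\end{itemize}

\begin{prop}\label{euler}
Let $W$ be adapted to a foliation of dimension $p$ and codimension $q$.
\begin{itemize}
\item[{\rm(a)}] Let $R=\ZZ/2$, or $R=\ZZ$ if the foliation is oriented. There are classes $a\in H^p(W,\partial_v;R)$ and $b\in H^q(W,\partial_h;R)$ with
\[ \langle a\smile b,[W,\partial W]\rangle=\chi(W)\quad\text{in } R. \]
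\item[{\rm(b)}] If the foliation is oriented and $p=1$ (respectively $q=1$), then $\chi(W)=\chi(\partial_+)$ for some union $\partial_+$ of components of $\partial_v$ (respectively $\partial_h$).
\end{itemize}
\end{prop}

\begin{proof}
In the oriented case all boxes are taken compatible with the orientations.

\step{1 (Nearby points of one plaque)} Choose a locally finite open cover $(O_i)$ of $X$ such that each $\overline{O_i}$ lies in a box $U_i$, with projection $f_i$. For $z\in X$ let $I(z)=\{i:z\in\overline{O_i}\}$. Choose a box $N_z$ around $z$ which misses $O_i$ for $i\notin I(z)$ and lies in $U_i$ for $i\in I(z)$. By the local form of the coordinate changes, we may take $N_z$ so small that its plaques are the fibres of $f_i|N_z$ for each $i\in I(z)$.

Put $T=\bigcup_z N_z\times N_z$, an open neighbourhood of the diagonal $\Delta\subset X\times X$. Let $G\subset T$ consist of the pairs $(w,w')$ lying on one plaque of some $N_z$. If $w,w'\in N_z$ and $w\in O_i$, then $i\in I(z)$. So $w$ and $w'$ lie on one plaque of $N_z$ exactly when $f_i(w)=f_i(w')$, and this condition does not depend on $z$.

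On $N_z\times N_z$ use the coordinates $(w,\xi,\eta)$, where $(\xi,\eta)\in\RR^p\times\RR^q$ is the difference of the coordinates of $w'$ and $w$. Then
\[ G=\{\eta=0\},\qquad \Delta=\{\xi=0,\ \eta=0\}. \]
Thus $G$ is a closed locally flat submanifold of $T$ of codimension $q$, and $\Delta$ is one of $G$ of codimension $p$. If the foliation is oriented, the normal coordinates $\eta$ and $\xi$ are coherently oriented.

\step{2 (Factorising the Thom class)} The manifold $G$ is an absolute neighbourhood retract. After shrinking $T$ around $G$ we have a retraction $\rho:T\to G$. Let $u_1\in H^p(T,T-\rho^{-1}\Delta)$ be the pull-back by $\rho$ of the Thom class of $\Delta$ in $G$. Let $u_2\in H^q(T,T-G)$ be the Thom class of $G$. As $G\cap\rho^{-1}\Delta=\Delta$, we obtain
\[ u=u_1\smile u_2\in H^n(T,T-\Delta). \]
On a small slice $\{z\}\times O$ through $(z,z)$, this class is the pull-back of a generator of $H^n(\RR^n,\RR^n-0)$ by the map $(\xi\circ\rho,\eta)$. We have $\xi\circ\rho=\xi$ where $\eta=0$. So the linear homotopy from this map to $(\xi,\eta)$ vanishes only at $(z,z)$. Hence $u$ is a Thom class of the diagonal.

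\step{3 (Pushing the boundary)} Let $\partial_+$ be any union of components of $\partial W$. Put $\sigma=1$ on $\partial_+$ and $\sigma=-1$ on the rest of $\partial W$. For small $\varepsilon>0$ define $j:W\to X$ to be the identity outside the collar, and in the collar set
\[ j(z,s)=\bigl(z,\ s+\sigma(z)\max(0,\varepsilon+s/2)\bigr). \]
Take $\varepsilon$ so small that $J=({\rm id},j)$ maps $W$ into $T$, and that each collar segment $\{z\}\times[-\varepsilon,\varepsilon]$ lies in one of the boxes of Step 1.

Since $\partial_h$ is saturated and $j$ moves it off $\partial W$, the set $J(\partial_h)$ misses $G$. Since the collar lines through $\partial_v$ are leaf paths, $J(\partial_v)\subset G-\Delta$. We may therefore define
\[ a=J^*u_1\in H^p(W,\partial_v),\qquad b=J^*u_2\in H^q(W,\partial_h). \]
By Step 2, $\langle a\smile b,[W,\partial W]\rangle$ is, up to sign, the fixed point index of $j$.

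To compute this index, extend $j$ to $W'=W\cup(\partial_+\times[0,2\varepsilon])$ by sending $(z,s)$ to $(z,\varepsilon)$ on the added collar. The extension maps both $W'$ and the added collar into themselves. On each it is homotopic to the identity, and it has no fixed point on $\partial W$. By additivity, the index of $j$ on $W$ is $\chi(W')-\chi(\partial_+)$. Since $\chi(W')=\chi(W)$, we get
\begin{equation}\label{index}
\pm\langle a\smile b,[W,\partial W]\rangle=\chi(W)-\chi(\partial_+)\quad\text{in } R.
\end{equation}
Taking $\partial_+=\varnothing$, and changing the sign of $a$ if necessary, proves (a).

\step{4 (Dimension or codimension one)} Let the foliation be oriented, with $q=1$. The sign of $\eta$ is then well defined on $T-G$. Up to sign, $u_2$ is the coboundary of the class in $H^0(T-G)$ given by the indicator function of $\{\eta>0\}$.

Let $N$ be a component of $\partial_h$. In a small box around one of its points, $N$ is a single plaque, whose two sides are the interior and the exterior of $W$. So the two choices of $\sigma$ on $N$ give opposite signs of $\eta$ on the connected set $J(N)$. Choose $\sigma$ so that $\eta>0$ on $J(\partial_h)$, and put $\sigma=-1$ on $\partial_v$. Up to sign, $b$ is then the coboundary of the constant function $1$ on $\partial_h$. This function extends to $W$, so $b=0$. Now (\ref{index}) gives $\chi(W)=\chi(\partial_+)$.

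If $p=1$, the Thom class of $\Delta$ in $G$ is likewise the coboundary of the indicator function of $\{\xi>0\}$ on $G-\Delta$. The collar lines through $\partial_v$ are injective leaf paths, so $\xi$ is strictly monotone along them. Choose $\sigma$ on $\partial_v$ so that $\xi>0$ on $J(\partial_v)$, and put $\sigma=-1$ on $\partial_h$. Then $a=0$, and (\ref{index}) again gives the result.
\end{proof}

\end{document}
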